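\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\newtheorem{theor}{Theorem}[subsection]
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{A longitude for nanowords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Turaev's homotopy classification of nanowords of length at most 6. To each nanoword we assign a coset in a free product of two groups. For a short nanoword, the normal form of this coset displays its homotopy class. The same invariant classifies the words of length at most 5.
\end{abstract}

\maketitle

\section{Introduction}

A curve passes twice through each of its double points, and the order of these passages is a word. Turaev \cite{tu} studied such words in their own right. He labeled their letters by elements of a set with involution, called the resulting objects nanowords, and defined homotopy of nanowords by three moves modeled on deformations of curves.

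The main result of \cite{tu} is a homotopy classification of nanowords of length $\leq 6$, see \cite[Sect.\ 8.4 and 13.2]{tu}. Its proof uses two constructions. The first is a non-commutative polynomial $\lambda$, derived from a module of Alexander type, whose four homogeneous components are compared family by family. This polynomial takes the same value on certain nanowords $ABACBC$ and $ACAC$. The second construction, needed to separate them, passes through $\alpha$-quandles, $\alpha$-keis, and characteristic sequences. Later work, such as \cite{fu}, refers to \cite{tu} for the classification, and we know of no other proof.

Here we prove the classification, for an arbitrary set with involution, using one invariant $\ell$. We read a nanoword from left to right and multiply one element of a free product for each occurrence of a letter. Invariance under the three moves is a computation of a few lines. The values of $\ell$ on the nanowords of length $\leq 6$ fill one table. The parities of the syllables tell the rows of this table apart, and the syllables themselves give back the labels. The pair $ABACBC$, $ACAC$ needs no special treatment. The only result we quote is the normal form theorem for free products.

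The closest predecessor of $\ell$ is the invariant of open virtual strings due to Silver and Williams \cite{sw}. Following an observation of Turaev, they lift a string to a descending knot diagram, in which the group element of each arc is determined by the earlier ones. The $\alpha$-keis of \cite{tu} extend this recursion to nanowords. We use the same kind of recursion but record only a conjugating element, as one does in computing the longitude of a knot from a Wirtinger presentation. In the language of \cite[Sect.\ 15.2]{tu}, $\ell(w)$ is the image of $v_+(w)$ in an $\alpha$-kei of cosets, similar to the coset quandles of Joyce \cite{jo}. None of these theories is used below. Our contribution is the choice of the free product, which makes the invariant both easy to read and complete on short nanowords.

Section \ref{s2} recalls the definitions, Section \ref{s3} introduces $\ell$, and Section \ref{s4} proves the classification (Theorem \ref{main}). Section \ref{s5} is a supplement, not needed for that theorem. It applies $\ell$ to the other classification in \cite{tu}, that of words of length $\leq 5$.

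We fix once and for all a set $\alpha$ and an involution $\tau:\alpha\to\alpha$, which may have fixed points.

\section{Nanowords and homotopy}\label{s2}

\subsection{Definitions}
A {\it nanoword} over $\alpha$ is a finite word in which each letter $A$ occurs exactly twice and carries a {\it label} $|A|\in\alpha$. We identify nanowords that differ by a renaming of letters preserving the labels. {\it Homotopy}, denoted $\simeq$, is the equivalence relation generated by the moves
\begin{enumerate}
\item $xAAy\mapsto xy$;
\item $xAByBAz\mapsto xyz$ if $|B|=\tau(|A|)$;
\item $xAByACzBCt\mapsto xBAyCAzCBt$ if $|A|=|B|=|C|$.
\end{enumerate}
Here $x,y,z,t$ are words, possibly empty. A nanoword homotopic to the empty nanoword $\emptyset$ is {\it contractible}.

\subsection{A derived move}
The next lemma is from \cite[Sect.\ 3.2]{tu}. We condense its derivation to one application of the third move.

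\begin{lemma}\label{par}
If $|B|=\tau(|C|)$, then $xBCyBCz\simeq xyz$.
\end{lemma}

\begin{proof}
Take new letters with $|A|=|E|=|C|$ and $|D|=|F|=|B|$. By the third move,
$$xDF\,\underline{EA}\,B\,\underline{CA}\,DyB\,\underline{CE}\,Fz\;\simeq\; xDF\,\underline{AE}\,B\,\underline{AC}\,DyB\,\underline{EC}\,Fz .$$
On the left, delete $FE\cdots EF$ and then $DA\cdots AD$. This leaves $xBCyBCz$. On the right, delete in turn $EB\cdots BE$, $AA$, $FC\cdots CF$, and $DD$. This leaves $xyz$.
\end{proof}

\section{Invariant $\ell$}\label{s3}

\subsection{Groups $\Pi$, $\pi$, and $G$}\label{groups}
Let $\Pi$ be the group with generators $a\in\alpha$ and relations $a\,\tau(a)=1$. We write $\bar a$ for $a^{-1}=\tau(a)$. Let $\pi$ be the abelianization of $\Pi$, and let $s_a\in\pi$ be the image of $a$. Both groups appear in \cite{tu}. We work in their free product
$$G=\Pi*\pi .$$

The group $\Pi$ is a free product of cyclic groups, one $\ZZ$ for each two-element orbit of $\tau$ and one $\ZZ/2\ZZ$ for each fixed point. The group $\pi$ is the direct sum of the same cyclic groups. Each element of $\Pi$ is represented by a unique word in $\alpha$ with no subword $a\,\tau(a)$. In particular:
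\begin{itemize}
\item each of the elements $a\in \Pi$ and $s_a\in\pi$ is non-trivial and determines $a\in\alpha$;
\item $ab=1\Leftrightarrow b=\tau(a)\Leftrightarrow s_as_b=1$;
\item if $ab\neq 1$, then the element $ab\in\Pi$ determines $a$ and $b$.
\end{itemize}
The {\it parity} of an element of $\Pi$ is its length modulo 2. Odd elements are non-trivial.

By the normal form theorem for free products \cite[Ch.\ IV, Theorem 1.2]{ls}, an element of $G$ is uniquely a product of non-trivial elements, called syllables, taken alternately from $\Pi$ and $\pi$. Hence each coset $\pi g\subset G$ has a unique {\it normal form}, that is, a representative
$$p_0\,h_1\,p_1\cdots h_k\,p_k\qquad (k\geq 0,\ p_i\in\Pi,\ h_i\in\pi)$$
in which all terms, except possibly $p_k$, are non-trivial. The {\it type} of the coset is the string of the $k+1$ parities of $p_0,\dots,p_k$.

\subsection{Definition of $\ell$}
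For $a\in\alpha$ and $g\in G$, set
$$\varphi_a(g)=\bar a\,g^{-1}s_a\,g .$$
Since $\pi$ is abelian, $\varphi_a(g)$ depends only on the coset $\pi g$. Also, for any $g,f\in G$,
\begin{equation}\label{shift}
\varphi_a(gf)=\bar a\,f^{-1}a\,\varphi_a(g)\,f .
\end{equation}

Given a nanoword $w$, we assign a {\it factor} in $G$ to each occurrence of a letter, proceeding from left to right. For a letter $A$ with label $a$,
\begin{itemize}
\item the first occurrence of $A$ gets the factor $a$;
\item the second occurrence gets $\varphi_a(g)$, where $g$ is the product of all the factors preceding the {\it first} occurrence of $A$.
\end{itemize}
If $f_1,\dots,f_n$ are the consecutive factors of $w$, we set $\ell(w)=\pi f_1\cdots f_n$. For example, the factors of $ABAB$ with $|A|=a$, $|B|=b$ are $a$, $b$, $\varphi_a(1)=\bar as_a$, and $\varphi_b(a)=\bar b\bar a s_ba$.

\begin{lemma}\label{inv}
The coset $\ell(w)$ is a homotopy invariant of $w$.
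\end{lemma}

\begin{proof}
Read the two sides of a move from left to right, keeping track of the coset of the product of the factors read so far. We show inductively that these cosets agree at all corresponding places outside the two-letter blocks involved in the move. An occurrence outside the blocks gets the same factor on both sides, because $\varphi_a(g)$ depends only on $\pi g$. It remains to pass through the blocks. Let $a=|A|$, and let $\pi g$ be the coset just before the first block.

(1) The block $AA$ turns $\pi g$ into $\pi g\,a\,\varphi_a(g)=\pi s_ag=\pi g$.

(2) The block $AB$ contributes $a\bar a=1$. The block $BA$ contributes
$$\varphi_{\tau(a)}(ga)\,\varphi_a(g)=(g^{-1}s_a^{-1}g\,a)\,(\bar a\,g^{-1}s_a\,g)=1 .$$

(3) The first block contributes $a^2$ on both sides. Let $\pi g'$ be the coset just before the second block, and set $X=\varphi_a(g)$, $Y=\varphi_a(g')$. By (\ref{shift}), we have $\varphi_a(ga)=\bar aXa$ and $\varphi_a(g'X)=\bar aX^{-1}aYX$. So the second and third blocks contribute
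$$\begin{array}{ll}
AC:\ \ X\cdot a, &\qquad BC:\ \ (\bar aXa)\cdot(\bar aX^{-1}aYX)=YX,\\[3pt]
CA:\ \ a\cdot(\bar aXa)=Xa, &\qquad CB:\ \ Y\cdot X .
\end{array}$$
These contributions are the same on the two sides.
\end{proof}

\section{Nanowords of length $\leq 6$}\label{s4}

\subsection{Classification}
Let $a,b,c\in\alpha$, not necessarily distinct, and let $|A|=a$, $|B|=b$, $|C|=c$. Following \cite{tu}, we consider the nanowords below. We call such a nanoword {\it regular} if it satisfies the condition on its right.
$$\begin{array}{ll}
w_{a,b}=ABAB, & a\neq\tau(b);\\[2pt]
w^1_{a,b,c}=ABCABC,\qquad & a\neq\tau(b)\ \text{and}\ c\neq\tau(b);\\[2pt]
w^2_{a,b,c}=ABCACB, & c\neq\tau(b);\\[2pt]
w^3_{a,b,c}=ABCBAC, & a\neq\tau(b);\\[2pt]
w^4_{a,b,c}=ABCBCA, & c\neq\tau(b);\\[2pt]
w^5_{a,b,c}=ABACBC, & \text{not }a=b=c=\tau(a).
\end{array}$$

\begin{theor}[Turaev]\label{main}
Every nanoword of length $\leq 6$ is contractible or homotopic to a regular nanoword. No regular nanoword is contractible. Two distinct regular nanowords are homotopic if and only if they are $w^4_{a,a,a}$ and $w^5_{a,a,a}$ for some $a\neq\tau(a)$.
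\end{theor}

\begin{proof}
A nanoword with two equal adjacent letters can be shortened by the first move. The other non-empty nanowords of length $\leq 6$ have one of the six forms above. Indeed, in length 6 they begin either with $ABA$, which forces $ABACBC$, or with $ABC$, followed by one of the four permutations of $ABC$ not starting with $C$. The third move gives
$$w^5_{a,a,a}=ABACBC\simeq BACACB=w^4_{a,a,a}.$$
In a non-regular nanoword of one of the first five forms, the second move or Lemma \ref{par} deletes two letters, and what remains is contractible. Hence the non-regular $w^5_{a,a,a}$ is contractible as well.

It remains to show that $\ell$ distinguishes $\emptyset$ and the regular nanowords other than $w^5_{a,a,a}$ from one another. Set
$$U=\varphi_a(1)=\bar a\,s_a,\qquad V=\varphi_b(a)=\bar b\bar a\,s_b\,a,\qquad W=\varphi_c(ab)=\bar c\bar b\bar a\,s_c\,ab .$$
The products of the factors of $w_{a,b},w^1,\dots,w^5$ are, respectively,
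$$abUV,\quad abcUVW,\quad abcUWV,\quad abcVUW,\quad abcVWU,\quad abUcV\varphi_c(abU).$$
Multiplying out gives the following table. The terms $p_i$ are in parentheses, and the last row is the specialization $c=a$ of the preceding one.
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l}
 & \text{normal form of }\ell & \text{type}\\ \hline
\emptyset & (1) & 0\\
w_{a,b} & (ab\bar a)\,s_a\,(\bar b\bar a)\,s_b\,(a) & 101\\
w^1 & (abc\bar a)\,s_a\,(\bar b\bar a)\,s_b\,(a\bar c\bar b\bar a)\,s_c\,(ab) & 0000\\
w^2 & (abc\bar a)\,s_a\,(\bar c\bar b\bar a)\,s_cs_b\,(a) & 011\\
w^3 & (abc\bar b\bar a)\,s_bs_a\,(\bar c\bar b\bar a)\,s_c\,(ab) & 110\\
w^4 & (abc\bar b\bar a)\,s_b\,(a\bar c\bar b\bar a)\,s_c\,(ab\bar a)\,s_a\,(1) & 1010\\
w^5,\ a\neq c & (ab\bar a)\,s_a\,(c\bar b\bar a)\,s_b\,(a\bar c)\,s_a^{-1}\,(a\bar b\bar a)\,s_c\,(ab\bar a)\,s_a\,(1) & 110110\\
w^5,\ a=c\neq b & (ab\bar a)\,s_a\,(a\bar b\bar a)\,s_bs_a^{-1}\,(a\bar b\bar a)\,s_a\,(ab\bar a)\,s_a\,(1) & 11110
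\end{array}$$
These are normal forms. The odd $p_i$ and the single generators $s_a^{\pm1},s_b,s_c$ are always non-trivial. Every other term, apart from the final $p_k$, is conjugate to one of
$$(ab)^{\pm1},\quad (bc)^{\pm1},\quad s_bs_a,\quad s_cs_b,\quad a\bar c,\quad s_bs_a^{-1}.$$
In each row where it occurs, this element is non-trivial by regularity or by the condition stated in the row.

The eight types are distinct, so $\ell$ determines the row. It also determines the labels. For $w^2$, we read $a$ from $p_2$ and then $bc\neq1$ from $p_1$. For $w^3$, we read $ab\neq 1$ from $p_2$ and $c$ from $h_2$. By Sect.\ \ref{groups}, these non-trivial products determine their two letters. In the last row, $h_1=s_a$ and $h_1h_2=s_b$. In the remaining rows, each label is displayed by one of the $h_i$ in a fixed position. Lemma \ref{inv} completes the proof.
\end{proof}

\begin{corol}
A regular nanoword $w^i_{a,b,c}$ is not homotopic to a nanoword of length $\leq 4$. Two nanowords of length $\leq 6$ are homotopic if and only if they have the same invariant $\ell$.
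\end{corol}

\begin{proof}
A nanoword of length $\leq4$ is homotopic to $\emptyset$ or to a regular $w_{a,b}$, so the first claim follows from the theorem. The second was shown in its proof.
\end{proof}

\subsection{Example}
Let $|A|=|C|=a$ and $|B|=\tau(a)\neq a$. The nanowords $ABACBC$ and $ACAC$ are the pair for which characteristic sequences are needed in \cite{tu}. Here their types are $11110$ and $101$.

\section{Words of length $\leq 5$}\label{s5}

This section reproves the results of \cite[Sect.\ 9]{tu}, obtained there by means of self-linking functions, linking pairings, coverings, and $\lambda$.

\subsection{Classification}
Let $v$ be a word in the alphabet $\alpha$. For each $a\in\alpha$ occurring $m\geq1$ times in $v$, take letters $a_{i,j}$ with label $a$, where $1\leq i<j\leq m$. Replace the $i$-th occurrence of $a$ by the {\it block}
$$a_{1,i}\cdots a_{i-1,i}\;a_{i,i+1}\cdots a_{i,m}.$$
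The resulting nanoword $v^d$ is the {\it desingularization} of $v$. Words are homotopic if their desingularizations are, and we set $\ell(v)=\ell(v^d)$.

Letters occurring once in $v$ disappear from $v^d$, so we may discard them. Let $a\neq b$. The first move contracts $aa$, $aabb$, $abba$ and reduces $aaabb$, $aabba$, $abbaa$, $bbaaa$ to $a^3$. The remaining non-empty words of length $\leq5$ are
\begin{equation}\label{list}
a^3,\ a^4,\ a^5,\ abab,\ abaab,\ baaba,\ aabab,\ babaa,\ baaab,\ ababa .
\end{equation}

\begin{theor}[Turaev]\label{words}
The words $a^3,a^4,a^5,baaab$ are contractible if and only if $\tau(a)=a$. The words $abab,ababa$ are contractible if and only if $\tau(a)=b$. The other words in (\ref{list}) are never contractible. The only homotopies between distinct non-contractible words of the forms (\ref{list}) are $aabab\simeq babaa\simeq baaab$ for $b=\tau(a)$.
\end{theor}

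We first construct the required homotopies and then use $\ell$ to exclude all others.

\subsection{Homotopies}\label{homot}
The following induction extends the contraction of $a^5$ written out in \cite[Sect.\ 3.4]{tu}.

\begin{lemma}
If $\tau(a)=a$, then $a^m$ is contractible for all $m\geq1$.
\end{lemma}

\begin{proof}
This is clear for $m\leq2$, so let $m\geq3$. For $2\leq k\leq m$, obtain a nanoword $N_k$ from $(a^m)^d$ as follows. In the $j$-th block, for each $j\geq k$, move $a_{1,j}$ to the right past $a_{2,j},\dots,a_{k-1,j}$. Then delete the letters $a_{1,2},\dots,a_{1,k-1}$ and $a_{2,3},\dots,a_{2,k}$. In particular, $N_2=(a^m)^d$.

For $k<m$, apply to $N_k$ the third move with $(A,B,C)=(a_{1,k},a_{1,j},a_{k,j})$ for $j=k+1,\dots,m$ in turn. This takes $a_{1,k}$ to the end of the first and $k$-th blocks, and takes $a_{1,j}$ past $a_{k,j}$ in the $j$-th block. Both occurrences of $a_{1,k}$ are now followed by $a_{2,k+1}$, which opens the second and $(k+1)$-st blocks. Deleting these two letters by Lemma \ref{par} gives $N_{k+1}$. Finally, $N_m$ is a copy of $(a^{m-2})^d$ enclosed between the two occurrences of $a_{1,m}$. It is contractible by induction.
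\end{proof}

It follows that $baaab$ is also contractible when $\tau(a)=a$. Now let $b=\tau(a)\neq a$. Then $abab$ is contractible by Lemma \ref{par}. Write $A,B,C,D$ for $a_{1,2},a_{1,3},a_{2,3},b_{1,2}$. The three moves and Lemma \ref{par} give
\begin{align*}
(ababa)^d&=AB\,D\,AC\,D\,BC\simeq BA\,D\,CA\,D\,CB\simeq BCCB\simeq\emptyset,\\
(aabab)^d&=AB\,AC\,D\,BC\,D\simeq ABAB=w_{a,a},\\
(babaa)^d&=D\,AB\,D\,AC\,BC\simeq BCBC=w_{a,a},\\
(baaab)^d&=D\,AB\,AC\,BC\,D\simeq D\,BA\,CA\,CB\,D\simeq ACAC=w_{a,a}.
\end{align*}

\subsection{Computation of $\ell$}
Let $a$ occur $m$ times in $v$. Let $g_i$ be the product of the factors of $v^d$ preceding the $i$-th block of $a$. Set $X_i=\varphi_a(g_i)$ and $P_i=X_{i-1}\cdots X_2X_1$, with $P_1=1$.

\begin{lemma}\label{blocks}
The product of the factors in the $i$-th block of $a$ is $P_i\,a^{m-i}$.
\end{lemma}

\begin{proof}
The last $m-i$ letters of the block are first occurrences and contribute $a^{m-i}$. Let $k<i$. By induction on $i$, the product preceding the first occurrence of $a_{k,i}$ is $g_kP_ka^{i-k-1}$. By (\ref{shift}), its second occurrence has the factor
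$$(P_k\,a^{i-k})^{-1}\,a\,(P_{k+1}\,a^{i-k-1}).$$
The product of these factors over $k=1,\dots,i-1$ telescopes to $P_i$.
\end{proof}

\subsection{End of the proof of Theorem \ref{words}}
Write $s=s_a$ and $u=s_b$.

Consider first $a^m$ with $m\geq3$ and $\tau(a)\neq a$, so that $a$ has infinite order. We have $g_1=1$, $g_{i+1}=g_iX_{i-1}\cdots X_1a^{m-i}$, and $\ell(a^m)=\pi g_{m+1}$. Thus $X_1=\bar as$, $g_2=a^{m-1}$, and $g_3=a^{m-2}s\,a^{m-2}$. Let $k_i$ be the number of syllables of $g_i$ lying in $\pi$.

We claim that, for $3\leq i\leq m+1$, the normal form of $g_i$ begins with $a^{m-2}s$ and ends with $s\,a^{m-i+1}$. Assume this up to some $i\leq m$. For $2\leq j<i$, the element $X_j=\bar a g_j^{-1}sg_j$ then begins with $a^{-(m-j+2)}$, ends with $a^{m-j+1}$, and has $2k_j+1$ syllables in $\pi$. In $g_iX_{i-1}\cdots X_1$, the powers of $a$ meeting at a junction multiply to $\bar a^2$, except at the last junction, where they give $a^{m-2}$. None of these is trivial. This proves the claim for $i+1$ and shows that
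$$k_{i+1}=k_i+\sum_{j<i}(2k_j+1).$$
Since $k_1=k_2=0$ and $k_3=1$, the normal form of $\ell(a^m)$ has $k=3,8,20$ for $m=3,4,5$, respectively. In each case $h_1=s$, which determines $a$.

Consider next the last six words in (\ref{list}). By Lemma \ref{blocks}, the three occurrences of $a$ contribute $a^2$, $X_1a$, $X_2X_1$. The two occurrences of $b$ contribute $b$ and $\varphi_b(g)$, where $g$ is the product preceding the first $b$. The elements involved are
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccc}
 & abaab & baaba & aabab & babaa & baaab & ababa\\ \hline
g_1 & 1 & b & 1 & b & b & 1\\
g_2 & a^2b & ba^2 & a^2 & ba^2\bar b\,u & ba^2 & a^2b\\
g & a^2 & 1 & asa & 1 & 1 & a^2
\end{array}$$
Multiplying out, we obtain the table below. It omits $a^4$, $a^5$, the words contracted in Sect.\ \ref{homot}, and the words $babaa$, $baaab$ with $ab=1$, which are homotopic to $aabab$.
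{\small
$$\renewcommand{\arraystretch}{1.3}
\begin{array}{ll|l|l}
 & & \text{normal form of }\ell & \text{type}\\ \hline
abab & ab\neq1 & (ab\bar a)s(\bar b\bar a)u(a) & 101\\
aabab & ab=1 & (a)s(\bar a^2)s(a) & 101\\
a^3 & a^2\neq1 & (a)s(\bar a^2)s(a)s(1) & 1010\\
baaab & ab\neq 1\neq a^2 & (ba\bar b)s(b\bar a^2\bar b)s(ba\bar b)su(1) & 1010\\
aabab & ab\neq1 & (a)s(ab\bar a^3)s(a)s(\bar b\bar a)s^{-1}(\bar a)u(a)s(a) & 1110111\\
abaab & ab\neq1 & (a^2b\bar a)s(\bar b\bar a^2)s(a^2b\bar a)s(\bar b\bar a^2)u(a^2) & 01010\\
abaab & ab=1 & (\bar a)s^2(\bar a)u(a^2) & 110\\
baaba & & (ba\bar b)s(ba\bar b)u(\bar a^3\bar b)s(ba\bar b)s(b) & 11011\\
babaa & ab\neq 1\neq a^2 & (ba^2\bar b)u(\bar a\bar b)s(b)u^{-1}(b\bar a^2\bar b)s(ba^2\bar b)u(\bar a\bar b)s(b) & 0010001\\
babaa & a^2=1 & (\bar a\bar b)s(b)s(\bar a\bar b)s(b) & 0101\\
ababa & ab\neq1 & (a^2b\bar a)s(a\bar b\bar a^2)u(a\bar b\bar a^2)s(a^2b\bar a)s(1) & 00000
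\end{array}$$
}

These are normal forms. Each even $p_i$ with $i<k$ is conjugate to $(ab)^{\pm1}$, $a^{\pm2}$, or $(ba^3)^{-1}$. The element $ba^3$ is non-trivial, because $a^3$ either has length 3 or equals $\bar a\neq\bar b$. The other even terms, and the terms $su$ and $s^2$, are non-trivial by the condition of their row. Here we use that $ab=1$ and $a^2=1$ cannot both hold, since $a\neq b$.

All rows have $2\leq k\leq6$, which separates them from $\emptyset$, $a^4$, and $a^5$. Their types are distinct, except for two pairs. The first two rows differ in whether $h_2=h_1$, and the next two in whether $h_3=h_1$. Finally, each row determines its letters. For $baaab$, we have $h_1=s$ and $h_3=su$. For $babaa$ with $a^2=1$, we have $h_1=s$ and $p_1=b$. In the other rows, $s$ and $u$ occur among the $h_i$ in fixed positions, or one of them does and either $b=\tau(a)$ or the word is $a^3$. Lemma \ref{inv} completes the proof. \qed

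\begin{thebibliography}{SW}

\bibitem[Fu]{fu} T. Fukunaga, \emph{Homotopy classification of nanophrases with less than or equal to four letters}, arXiv:0904.3478.

\bibitem[Jo]{jo} D. Joyce, \emph{A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra 23 (1982), 37--65.

\bibitem[LS]{ls} R. C. Lyndon, P. E. Schupp, \emph{Combinatorial Group Theory}, Springer, 1977.

\bibitem[SW]{sw} D. S. Silver, S. G. Williams, \emph{An invariant for open virtual strings}, J. Knot Theory Ramifications 15 (2006), 143--152; arXiv:math/0409185.

\bibitem[Tu]{tu} V. Turaev, \emph{Topology of words}, Proc. London Math. Soc. (3) 95 (2007), 360--412; arXiv:math/0503683. Section numbers refer to the arXiv version.

\end{thebibliography}

\end{document}
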